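\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}

\newcommand{\Aut}{\operatorname{Aut}\nolimits}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{The number of elements in a finite mutation class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a formula for the size of the mutation class of the quiver, or skew-symmetrizable matrix, of any triangulated surface or orbifold. Apart from rank at most two and finitely many classes of known size, this covers every connected finite mutation class. The formula involves the Witten--Kontsevich intersection numbers, and it is elementary in genus zero. In particular we obtain the sizes of all the remaining series of affine type.
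\end{abstract}

\maketitle

\section*{Introduction}
Cluster algebras \cite{fz} are built on mutation, an operation on quivers and, more generally, on skew-symmetrizable integer matrices. If a mutation class is finite up to isomorphism, one can ask for its size. Torkildsen \cite{t} answered this for type $A_n$. Buan and Torkildsen \cite{bt} found the value $\sum_{d|n}\phi(n/d)\binom{2d}{d}/(2n)$ for type $D_n$ with $n\geq5$. Bastian, Prellberg, Rubey and Stump \cite{bprs} treated type $\widetilde A_n$. For the other affine series, Musiker and Stump \cite{ms} conjectured formulas, of which we know no proof in the literature.

Here we count all finite mutation classes. By the classification of Felikson, Shapiro and Tumarkin, a connected class of rank at least three is either one of finitely many sporadic classes, whose sizes are known, or it is the class $\M(\Sigma)$ of a marked surface or orbifold $\Sigma$. We prove that
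\[
|\M(\Sigma)|=\sum_{q}\frac{E(q)}{m\,z(q)}\;2^{7h-7+3r+2k}
\prod_{i=1}^r\binom{2c_i'}{c_i'}
\sum_{d_1,\dots,d_r}\langle\tau_0^k\tau_{d_1}\cdots\tau_{d_r}\rangle_h
\prod_{i=1}^r\bigl(c_i'+\tfrac12\bigr)_{d_i}
\]
for all $\Sigma$ except three surfaces, whose classes have $6$, $10$ and $4$ elements (Theorem \ref{main}). The outer sum runs over an explicit finite set of numerical data $q$, which describe quotients of $\Sigma$ by cyclic groups and determine $m,h,r,k$ and the $c_i'$. The factor $z(q)$ is a product of factorials, and $E(q)$ is a divisor sum. The brackets are intersection numbers of $\psi$-classes, and $(a)_d$ is the rising factorial. For $h=0$ the inner sum is to be read as $(\sum_i c_i'+r/2)_{r+k-3}$.

The formulas of \cite{t,bt,bprs} for the sizes of mutation classes are the cases of the disk, the once-punctured disk and the annulus. The twice-punctured disk gives
\[
2\binom{2n-4}{n-2}+\binom{n-2}{(n-2)/2}
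\]
for type $\widetilde D_n$ with $n\geq5$, where the second term is present only for even $n$. The other series considered in \cite{ms} are settled in Corollary \ref{affine}. In higher genus the intersection numbers are unavoidable, since they can be recovered from the sizes of the mutation classes (Corollary \ref{converse}).

The proof has three parts. As in \cite{t,bt}, we first identify $\M(\Sigma)$ with a set of graphs dual to triangulations. For surfaces this rests on work of Gu \cite{gu}, Bridgeland and Smith \cite{bs}, and Bucher and Yakimov \cite{by}, and we extend it to orbifolds. Next we count the graphs with weights $1/|\Aut|$. We do this by removing trees, as in \cite{br,bprs}, after which the generating function is the one in Kontsevich's identity \cite{ko}. Finally we remove the weights by the method of quotient maps, due to Liskovets \cite{l} and Mednykh and Nedela \cite{mn}. The sum can be evaluated because orbifold points, and the cone points created by taking quotients, all become leaves of the same kind, and each such leaf amounts to one insertion of $\tau_0$.

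Some cases of the graph count were known. For surfaces of genus zero the weighted count is Krikun's formula \cite{kr}, see also \cite{bf}. Triangulations of closed surfaces with one vertex were counted by Bacher and Vdovina \cite{bv}. A related connection between maps with simple boundaries and graphs of Kontsevich type appears in \cite{bcg}.

\section{Matrix mutation}
A square integer matrix $B=(b_{ij})$ is \emph{skew-symmetrizable} if there are positive numbers $\delta_i$ with $\delta_ib_{ij}=-\delta_jb_{ji}$. Its \emph{rank} is its number of rows. Mutation at $k$ changes the sign of row $k$ and column $k$, and replaces every other entry $b_{ij}$ by
\[
b_{ij}+\tfrac12\bigl(|b_{ik}|b_{kj}+b_{ik}|b_{kj}|\bigr).
\]
Skew-symmetric matrices are identified with quivers without loops and $2$-cycles. Two matrices are \emph{isomorphic} if they differ by a simultaneous permutation of rows and columns. The \emph{mutation class} of $B$ is the set of isomorphism classes of matrices reached from $B$ by mutations.

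We call $B$ \emph{connected} if the graph with an edge $ij$ whenever $b_{ij}\neq0$ is connected. In this case the $\delta_i$ are unique up to a common factor. If $B$ has $s_i$ components in the class $\M_i$, where the $\M_i$ are distinct, then its class has $\prod_i\binom{|\M_i|+s_i-1}{s_i}$ elements. A class of rank one has one element. A class of rank two has one element if $|b_{12}|=|b_{21}|$, and two otherwise. So we only need to consider connected matrices of rank at least three.

\section{Triangulations of surfaces and orbifolds}
We recall the constructions of \cite{fst} and \cite{fest3}. An \emph{orbifold} $\Sigma$ is a compact connected oriented surface of genus $g$ with the following data.
\begin{itemize}
\item There is a finite non-empty set of marked points, which meets every boundary component. Interior marked points are called punctures.
\item There are $u+v$ further interior points, the orbifold points, of which $u$ have weight $2$ and $v$ have weight $1/2$.
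\end{itemize}
If $u=v=0$ we call $\Sigma$ a \emph{surface}.

A \emph{hole} is a boundary component or a puncture. Let $N\geq 1$ be the number of holes. Put $c=(c_1,\dots,c_N)$, where $c_i$ is the number of marked points on the $i$-th hole if it is a boundary component, and $c_i=0$ if it is a puncture. Write $|c|=\sum c_i$.

By a triangulation $T$ we mean an ideal triangulation, with self-folded triangles allowed. Every orbifold point belongs to one \emph{pending} arc of $T$, which we draw as a curve cutting out a monogon around that point. Then $T$ has $n$ arcs, and it cuts $\Sigma$ into $u+v$ monogons and $t$ triangles, where
\[
n=6g-6+3N+|c|+2(u+v),\qquad t=4g-4+2N+|c|+u+v .
\]
\emph{Throughout, we assume that $n\geq3$ and that $\Sigma$ is not the surface given by a sphere with three punctures.} It follows that $t\geq1$.

If $\alpha$ is the inner arc of a self-folded triangle, let $\pi(\alpha)$ be the outer arc. Otherwise let $\pi(\alpha)=\alpha$. The quiver $Q_T$ has the arcs of $T$ as vertices. We draw one arrow $\alpha\to\beta$ for each triangle, not self-folded, in which $\pi(\beta)$ follows $\pi(\alpha)$ clockwise, and then cancel $2$-cycles. Let $(s_{\alpha\beta})$ be the skew-symmetric matrix of $Q_T$. The exchange matrix $B_T$ has entries
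\[
b_{\alpha\beta}=p_\alpha\, s_{\alpha\beta}\,p'_\beta .
\]
Here $(p_\alpha,p'_\alpha)=(1,1)$ for ordinary arcs, and $(p_\alpha,p'_\alpha)$ is $(2,1)$ or $(1,2)$ for pending arcs, according to the weight. Our results are symmetric in $u$ and $v$, so it does not matter which weight is which. We can take $\delta_\alpha=p'_\alpha/p_\alpha$.

Every arc other than the inner arc of a self-folded triangle can be flipped. A flip changes $B_T$ by the corresponding mutation, and any two triangulations are connected by flips. See \cite[Sections 3 and 4]{fst} and \cite[Section 4]{fest3}. Hence all the $B_T$ lie in one mutation class, which we denote by $\M(\Sigma)$.

\begin{lem}\label{onto}
Every element of $\M(\Sigma)$ is isomorphic to $B_T$ for some $T$.
\end{lem}
\begin{proof}
Interchanging the two arcs of a self-folded triangle is an automorphism of $B_T$. So mutation at the inner arc gives a matrix isomorphic to the one given by flipping the outer arc. The isomorphism classes of the $B_T$ are therefore closed under mutation.
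\end{proof}

\begin{thm}[\cite{fest1,fest2,fest3}]\label{classification}
With finitely many exceptions, every finite mutation class of connected skew-symmetrizable matrices of rank at least three is of the form $\M(\Sigma)$.
\end{thm}

The exceptions come from $11$ skew-symmetric and $7$ other diagrams. The sizes of these classes have been found by computer, see \cite{ms}.

\section{Bijection between the mutation class and a set of graphs}
From now on, a \emph{graph} is a connected graph with at least one edge, all of whose vertices have valency three or one, embedded in a closed oriented surface so that the faces are disks. Vertices of valency one are \emph{leaves}, and each leaf is either \emph{plain} or \emph{special}. Isomorphisms are bijections of half-edges which preserve the edges, the cyclic orders at the vertices, and all decorations. By connectedness, $\Aut\Gamma$ acts freely on the half-edges of $\Gamma$.

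Let $\G(\Sigma)$ be the set of isomorphism classes of graphs of genus $g$ with
\begin{itemize}
\item $N$ faces, containing $c_1,\dots,c_N$ plain leaves in some order, and
\item $u$ special leaves of weight $2$ and $v$ of weight $1/2$, lying in any faces.
\end{itemize}

A triangulation $T$ has a dual graph $\Gamma_T\in\G(\Sigma)$. Close up each boundary component with a disk. Put a trivalent vertex in each triangle, a plain leaf on each boundary segment and a special leaf at each orbifold point, and join them in the usual way. The faces correspond to the holes. Conversely, a graph in $\G(\Sigma)$ tells us how to glue triangles and monogons into a triangulated copy of $\Sigma$. Thus $\G(\Sigma)$ is the set of triangulations up to orientation-preserving homeomorphisms of $\Sigma$ which preserve the marked points and the weighted orbifold points. In particular $B_T$ depends only on $\Gamma_T$.

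\begin{lem}\label{weights}
Let $T,T'$ be triangulations of $\Sigma$. An isomorphism $f\colon B_T\to B_{T'}$ sends pending arcs to pending arcs of the same weight, and it is an isomorphism $Q_T\to Q_{T'}$.
\end{lem}
\begin{proof}
We first check that $Q_T$ is connected. Two arcs of a triangle which is not self-folded are joined in $Q_T$, unless their dual edges bound a face of length two. In that case consider the two further edges meeting this face. They are distinct, since $\Sigma$ is not the thrice-punctured sphere. They do not both end in plain leaves, since $n\geq3$. So one of them is dual to an arc, which is joined to both given arcs. For the same reasons, the two arcs of a self-folded triangle are both joined to some arc of the neighbouring triangle. Hence $Q_T$ is connected.

It follows that $\delta_{f(\alpha)}=\kappa\delta_\alpha$ for a constant $\kappa>0$. The product of all the $\delta_\alpha$ is the same for $T$ and $T'$, so $\kappa=1$. Since $\delta_\alpha$ determines $(p_\alpha,p'_\alpha)$, the lemma follows.
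\end{proof}

We call three surfaces \emph{exceptional}: the once-punctured square, the twice-punctured digon, and the sphere with four punctures. A \emph{strong automorphism} of a cluster algebra is an automorphism which maps a seed, together with its quiver, to a seed. We use the following result in the form given in \cite[Theorem C]{by}.

\begin{thm}[\cite{gu,bs,by}]\label{rigid}
Let $\Sigma$ be a surface which is not exceptional. Every strong automorphism of its coefficient-free cluster algebra is induced by an orientation-preserving homeomorphism preserving the marked points, followed by a change of tags at some set of punctures.
\end{thm}

\begin{lem}\label{surface}
Let $\Sigma$ be a surface which is not exceptional, and let $f\colon Q_T\to Q_{T'}$ be an isomorphism. There is an orientation-preserving homeomorphism $\psi$ with $\psi(T)=T'$ which agrees with $f$, up to interchanging the two arcs of some self-folded triangles.
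\end{lem}
\begin{proof}
View $T$ and $T'$ as tagged triangulations, by replacing the outer arc of each self-folded triangle with a copy of the inner arc notched at the enclosed puncture. Both give seeds, so $f$ defines a strong automorphism. Distinct tagged arcs give distinct cluster variables \cite{fst,ft}. By Theorem \ref{rigid}, $f$ is therefore given by a homeomorphism $\psi$ followed by a change of tags at a set $R$ of punctures.

Neither $\psi(T)$ nor $T'$ has a puncture at which all arcs are notched. So every puncture in $R$ is enclosed in a self-folded triangle of $\psi(T)$. Changing the tags there just interchanges the two arcs of that triangle.
\end{proof}

Let $\widehat\Sigma$ be the surface obtained from $\Sigma$ by turning the orbifold points into punctures. A triangulation $T$ extends to a triangulation $\widehat T$ of $\widehat\Sigma$, in which each monogon becomes a self-folded triangle. The quiver $Q_{\widehat T}$ arises from $Q_T$ by doubling the vertex of each pending arc.

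The cases where $\widehat\Sigma$ is exceptional have to be treated by hand. We use two families of quivers.
\begin{itemize}
\item $K(i,j,l)$ has two vertices $x,y$ and $l$ arrows $x\to y$. In addition it has $i$ paths of length two from $x$ to $y$ and $j$ such paths from $y$ to $x$, all with distinct \emph{middle} vertices.
\item $L(i,j,l)$ has three sets of vertices, of sizes $i,j,l$, with an arrow from each vertex of a set to each vertex of the cyclically next set.
\end{itemize}

\begin{lem}\label{small}
Suppose that $u+v\geq1$ and that $\widehat\Sigma$ is exceptional. Then $Q_T$, with its pending arcs labelled, determines $\Gamma_T$ with its special leaves labelled.
\end{lem}
\begin{proof}
We have $g=0$, and there are six cases. In each case we list the quivers of all the graphs, one for each graph. The pending arcs are called $\alpha,\beta,\gamma$.
\begin{enumerate}
\item $c=(4)$, $u+v=1$. There are five trees. They give the four orientations of a path on three vertices with $\alpha$ at one end, and the oriented triangle.
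\item $c=(2)$, $u+v=2$. There are six trees. They give the four orientations of a path on three vertices with ends $\alpha,\beta$, and the two oriented triangles through $\alpha,\beta$.
\item $c=(2,0)$, $u+v=1$. The graph has one cycle.

Six graphs have a cycle of length one. Four of them give the stars with three arms in which $\alpha$ is an end vertex and the other two arms point both in or both out. The other two give $K(0,2,1)$ with $\alpha=x$ and with $\alpha=y$.

Four graphs have a cycle of length two. They give the two remaining stars with end vertex $\alpha$, and the quivers $K(1,1,0)$ and $K(0,2,2)$.

Two graphs have a cycle of length three. They give $K(1,1,1)$, and $K(0,2,1)$ with $\alpha$ a middle vertex.
\item $c=(0)$, $u+v=3$. The two trees give the two oriented triangles on $\alpha,\beta,\gamma$.
\item $c=(0,0)$, $u+v=2$. Two graphs have a cycle of length one, and give $K(0,2,1)$ with $(x,y)=(\alpha,\beta)$ and with $(x,y)=(\beta,\alpha)$. Two have a cycle of length two, and give $K(1,1,0)$ and $K(0,2,2)$.
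\item $c=(0,0,0)$, $u+v=1$. The leaf is attached to the theta graph, to the bar of the dumbbell graph, to the outside of one of its loops, or to the inside of one. The quivers are $K(1,2,1)$, $L(1,2,2)$, $K(2,1,0)$ and $K(0,3,2)$.
\end{enumerate}
Within each case, no two of the labelled quivers are isomorphic.
\end{proof}

\begin{thm}\label{bijection}
If $\Sigma$ is not one of the three exceptional surfaces, then $\Gamma_T\mapsto B_T$ is a bijection $\G(\Sigma)\to\M(\Sigma)$.
\end{thm}
\begin{proof}
The map is onto by Lemma \ref{onto}. Let $f\colon B_T\to B_{T'}$ be an isomorphism. By Lemma \ref{weights} it is an isomorphism $Q_T\to Q_{T'}$ which respects pending arcs and their weights.

If $\widehat\Sigma$ is exceptional, then $u+v\geq1$. Label the pending arcs of $T$ and $T'$ compatibly with $f$. Lemma \ref{small} gives an isomorphism $\Gamma_T\to\Gamma_{T'}$ which respects the labels, and hence the weights.

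Otherwise, extend $f$ to an isomorphism $Q_{\widehat T}\to Q_{\widehat T'}$ by sending the double of each pending arc $\alpha$ to the double of $f(\alpha)$. Let $\psi$ be the homeomorphism given by Lemma \ref{surface}. It maps the self-folded triangle bounded by $\alpha$ to the one bounded by $f(\alpha)$. So it preserves the orbifold points and their weights, and $\psi(T)=T'$. Hence $\Gamma_T\cong\Gamma_{T'}$.
\end{proof}

\begin{prop}\label{three}
The mutation classes of the once-punctured square, the twice-punctured digon and the sphere with four punctures have $6$, $10$ and $4$ elements, respectively.
\end{prop}
\begin{proof}
The first class is of type $D_4$, and is listed in \cite{bt}. The other two contain $L(1,2,2)$ and $L(2,2,2)$, respectively. Mutating $L(1,2,2)$ repeatedly, at every vertex, gives the five orientations of the star with four arms together with
\[
L(1,2,2),\quad K(2,1,0),\quad K(1,2,1),\quad K(0,3,1),\quad K(0,3,2).
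\]
Mutating $L(2,2,2)$ gives $L(2,2,2)$, $K(2,2,0)$, $K(1,3,1)$ and $K(0,4,2)$.
\end{proof}

\section{The weighted number of graphs}
Let $h,k\geq0$ and $r\geq1$. In this section $c=(c_1,\dots,c_r)$ is any list of non-negative integers. Define
\[
w_h(c;k)=\sum_\Gamma\frac1{|\Aut\Gamma|}.
\]
The sum is over the graphs of genus $h$ with faces numbered $1,\dots,r$, with $c_i$ plain leaves in face $i$, and with $k$ numbered special leaves. Automorphisms must preserve both numberings. Such a graph has $4h-4+2r+|c|+k$ trivalent vertices. We call $(h,c,k)$ \emph{regular} if this number is non-negative and $(h,c,k)\neq(0,(0,0),0)$.

We will often use that when a finite group $G$ acts on a finite set $Y$, the sum over the orbits of the reciprocals of the stabilizer orders is $|Y|/|G|$.

For $2h-2+s>0$, let
\[
\langle\tau_{d_1}\cdots\tau_{d_s}\rangle_h=\int_{\overline{\mathcal M}_{h,s}}\psi_1^{d_1}\cdots\psi_s^{d_s}.
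\]
These rational numbers vanish unless $\sum d_i=3h-3+s$, and they can be computed recursively by the Witten--Kontsevich theorem \cite{w,ko}. We need the string equation
\[
\langle\tau_0\tau_{d_1}\cdots\tau_{d_s}\rangle_h=\sum_{i:\,d_i>0}\langle\tau_{d_1}\cdots\tau_{d_i-1}\cdots\tau_{d_s}\rangle_h,
\]
and the values
\[
\langle\tau_{d_1}\cdots\tau_{d_s}\rangle_0=\binom{s-3}{d_1,\dots,d_s},\qquad
\langle\tau_{3h-2}\rangle_h=\frac1{24^h\,h!}\quad(h\geq1),
\]
see \cite[Chapter 4]{lz}. We also need Kontsevich's main identity.

\begin{thm}[\cite{ko}]\label{kontsevich}
If $2h-2+r>0$, then
\[
\sum_{\Gamma}\frac1{|\Aut\Gamma|}\prod_{\text{edges}}\frac2{\lambda_i+\lambda_j}
=2^{4h-4+2r}\sum_{d_1,\dots,d_r}\langle\tau_{d_1}\cdots\tau_{d_r}\rangle_h\prod_{i=1}^r\frac{(2d_i-1)!!}{\lambda_i^{2d_i+1}}.
\]
Here $\Gamma$ runs over the trivalent graphs of genus $h$ with $r$ numbered faces, and in the first product $i,j$ are the faces on the two sides of the edge.
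\end{thm}

Write $(a)_d=a(a+1)\cdots(a+d-1)$ for $d\geq 0$, and put $(a)_{-1}=1/(a-1)$ and $(a)_{-2}=1/((a-1)(a-2))$. For $2h-2+s>0$ define
\[
P_{h,s}(a_1,\dots,a_s)=\sum_{d_1,\dots,d_s}\langle\tau_{d_1}\cdots\tau_{d_s}\rangle_h\prod_{i=1}^s(a_i)_{d_i}.
\]
By Vandermonde's identity,
\begin{equation}\label{P0}
P_{0,s}(a_1,\dots,a_s)=(a_1+\dots+a_s)_{s-3}.
\end{equation}
We take \eqref{P0} as the definition for $s=1,2$.

\begin{prop}\label{weighted}
If $(h,c,k)$ is regular, then
\[
w_h(c;k)=2^{7h-7+3r+2k}\prod_{i=1}^r\binom{2c_i}{c_i}\cdot
P_{h,r+k}\bigl(c_1+\tfrac12,\dots,c_r+\tfrac12,0,\dots,0\bigr).
\]
\end{prop}
\begin{proof}
We begin with $k=0$. Put $\lambda_i=\sqrt{1-4x_i}$ and $y_i=(1-\lambda_i)/2$. Then $y_i=x_i+y_i^2$ is the generating function for planted binary plane trees, with $x_i$ marking leaves.

Suppose that $2h-2+r>0$. Delete leaves and their edges for as long as possible, and then erase the vertices of valency two. This leaves a trivalent graph $\Gamma_0$ with the same genus and faces. The original graph is recovered by attaching a sequence of planted trees along each edge of $\Gamma_0$, each tree on one of the two sides. For an edge between the faces $i$ and $j$, these sequences have generating function
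\[
\frac1{1-y_i-y_j}=\frac2{\lambda_i+\lambda_j}.
\]
The group $\Aut\Gamma_0$ acts on the set of ways of attaching trees. The orbits are the isomorphism classes of the resulting graphs, and the stabilizers are their automorphism groups. Hence $\sum_cw_h(c;0)\prod x_i^{c_i}$ is the left hand side in Theorem \ref{kontsevich}. The coefficient of $x^b$ in $(2d-1)!!\,(1-4x)^{-d-1/2}$ is
\[
2^d\bigl(\tfrac12\bigr)_d\cdot\frac{4^b\,(d+\frac12)_b}{b!}=2^d\binom{2b}{b}\bigl(b+\tfrac12\bigr)_d .
\]
Since $\sum d_i=3h-3+r$, the formula follows.

If $h=0$ and $r=1$, the graph is a tree with $b=c_1\geq2$ leaves. The trees with a chosen leaf are counted by a Catalan number, so
\[
w_0((b);0)=\frac1{b(b-1)}\binom{2b-4}{b-2}=2^{-4}\binom{2b}{b}\frac1{(b-\frac12)(b-\frac32)},
\]
as required.

If $h=0$ and $r=2$, the graph is a cycle with $l\geq1$ trees attached. Orient the cycle so that face $1$ is on its left, and let $\Z/l$ act on sequences of $l$ trees. The generating function is
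\[
F=\sum_{l\geq1}\frac{(y_1+y_2)^l}{l}=\log\frac2{\lambda_1+\lambda_2}.
\]
As in \cite{bprs}, one computes $(x_1\partial_{x_1}+x_2\partial_{x_2})F=\frac12(\lambda_1^{-1}\lambda_2^{-1}-1)$. So $w_0(c;0)=\binom{2c_1}{c_1}\binom{2c_2}{c_2}/(2|c|)$, which is again the stated value.

We now use induction on $k$. Let $\mathbf 1_i$ be the $i$-th unit vector. Making the last special leaf plain, while remembering which leaf it is, gives
\begin{equation}\label{rec}
w_h(c;k+1)=\sum_{i=1}^r(c_i+1)\,w_h(c+\mathbf 1_i;k).
\end{equation}
If the triple on the left is regular, then so are those on the right. We also have
\[
P_{h,s+1}(a_1,\dots,a_s,0)=\sum_{i=1}^sa_i\,P_{h,s}(a+\mathbf 1_i).
\]
For $h\geq1$ this follows from the string equation and $(a_i)_{d+1}=a_i(a_i+1)_d$. For $h=0$ it follows from \eqref{P0}. Finally,
\[
(c_i+1)\binom{2c_i+2}{c_i+1}=4\bigl(c_i+\tfrac12\bigr)\binom{2c_i}{c_i}.
\]
So the claimed expression satisfies \eqref{rec} as well.
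\end{proof}

\section{The number of graphs}
We return to the orbifold $\Sigma$, with its data $g,c,N,u,v$. A \emph{quotient datum} $q$ consists of integers $m\geq1$ and $h,k_2,k_3\geq0$, and an unordered list of pairs of integers $(c_1',e_1),\dots,(c_r',e_r)$ with $c_j'\geq0$ and $e_j\geq1$. These must satisfy the following conditions.
\begin{itemize}
\item[(Q1)] $m$ divides $u$ and $v$, and each $e_j$ divides $m$. Moreover $k_2=0$ unless $2|m$, and $k_3=0$ unless $3|m$.
\item[(Q2)] Writing down the number $e_jc_j'$ exactly $m/e_j$ times, for each $j$, gives the list $c$ up to order.
\item[(Q3)] $2g-2+N=m\,\bigl(2h-2+r+\frac12k_2+\frac23k_3\bigr)$.
\end{itemize}
Put $c'=(c_1',\dots,c_r')$ and
\[
k=k_2+k_3+\frac{u+v}m,\qquad z(q)=k_2!\,k_3!\,(u/m)!\,(v/m)!\,\prod\nu!\,,
\]
where $\nu$ runs over the multiplicities of the distinct pairs in the list.

Extend $e_1,\dots,e_r$ to a list $e_1,\dots,e_s$ by appending $k_2$ twos and $k_3$ threes. Let $E(q)$ be the number of tuples $(\xi_1,\dots,\xi_{2h},\zeta_1,\dots,\zeta_s)$ in $\Z/m$ which generate $\Z/m$, such that $\zeta_j$ has order $e_j$ and $\sum\zeta_j=0$. This number has a well-known expression \cite{mn} in terms of the M\"obius function $\mu$ and the Ramanujan sums $R_e(i)=\sum_{d|\gcd(e,i)}\mu(e/d)\,d$, namely
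\[
E(q)=\sum_{\substack{l|m\\ e_1,\dots,e_s|l}}\mu(m/l)\,l^{2h-1}\sum_{i=1}^l\prod_{j=1}^sR_{e_j}(i).
\]
Indeed, if we drop the condition of generating, then by orthogonality of characters the number of tuples in the subgroup of order $l$ is $l^{2h-1}\sum_i\prod_jR_{e_j}(i)$. M\"obius inversion gives the formula.

\begin{lem}\label{finite}
There are finitely many quotient data, and $(h,c',k)$ is regular for each of them.
\end{lem}
\begin{proof}
Put $t'=4h-4+2r+|c'|+k$. By (Q2) we have $|c|=m|c'|$, so (Q3) gives
\begin{equation}\label{tt}
m\,(t'+k_3/3)=t\geq1 .
\end{equation}
Thus $m$ divides $3t$. For given $m$, condition (Q2) allows finitely many lists, and (Q3) bounds $h,k_2,k_3$.

If $t'<0$, then $h=0$, $r=1$ and $k_3\leq k\leq1$, contradicting \eqref{tt}. The triple $(0,(0,0),0)$ has $t'=k_3=0$, which also contradicts \eqref{tt}.
\end{proof}

\begin{prop}\label{unrooted}
We have $|\G(\Sigma)|=\sum_q E(q)\,w_h(c';k)/(m\,z(q))$, summed over all quotient data.
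\end{prop}
\begin{proof}
Letting $\Aut\Gamma$ act on itself by conjugation, we get
\begin{equation}\label{pairs}
|\G(\Sigma)|=\sum_{(\Gamma,\sigma)}\frac1{|\Aut(\Gamma,\sigma)|}.
\end{equation}
Here the sum is over isomorphism classes of pairs with $\Gamma\in\G(\Sigma)$ and $\sigma\in\Aut\Gamma$, and $\Aut(\Gamma,\sigma)$ is the centralizer of $\sigma$.

Let $\sigma$ have order $m$. Using the barycentric subdivision, realize $\sigma$ as a homeomorphism of order $m$ of the closed surface $X$ containing $\Gamma$. The group $\langle\sigma\rangle$ acts freely on half-edges. So a point with non-trivial stabilizer is the centre of a face, the midpoint of an edge (with stabilizer of order two), or a trivalent vertex (with stabilizer of order three).

Let $h$ be the genus of $X'=X/\langle\sigma\rangle$, and let $\Gamma'\subset X'$ be the image of $\Gamma$. The images of the midpoints and trivalent vertices with non-trivial stabilizer have valency one. We make them special leaves of two new colours, and let $k_2$ and $k_3$ be their numbers. Then $\Gamma'$ is a graph in our sense. It also has $u/m$ and $v/m$ special leaves of the two weights.

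Label each face of $\Gamma'$ by the order $e_j$ of the stabilizer of a face above it. If the face has $c_j'$ plain leaves, then there are $m/e_j$ faces above it, each with $e_jc_j'$ plain leaves. This gives (Q1) and (Q2). Condition (Q3) is the Riemann--Hurwitz formula for $X$ with the face centres removed. So we obtain a quotient datum $q$.

Let $X''$ be $X'$ without the $r$ face centres and the $k_2+k_3$ new leaves. The covering of $X''$, with its generator $\sigma$, is classified by a surjection
\[
\theta\colon H_1(X'',\Z)\to\Z/m
\]
which sends the small loop around the $j$-th removed point to an element of order $e_j$. This homology group is generated by $2h$ handle classes and the $s$ small loops, with the single relation that the loops sum to zero. So there are exactly $E(q)$ such surjections.

Conversely, let $\Gamma'$ be any graph decorated according to $q$, and let $\theta$ be such a surjection. Take the preimage of $\Gamma'$ in the branched covering defined by $\theta$. It is connected, and by \eqref{tt} it has $t\geq1$ trivalent vertices. Erase the vertices of valency two, which lie over the $k_2$ leaves. By (Q1)--(Q3) the result is a graph $\Gamma\in\G(\Sigma)$, and the deck transformation $1\in\Z/m$ is an automorphism $\sigma$ of order $m$. The two constructions are inverse to each other.

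The elements of $\Aut(\Gamma,\sigma)$ are the lifts of those automorphisms of the decorated graph $\Gamma'$ which fix $\theta$, and each of these has $m$ lifts. So the pairs with quotient $\Gamma'$ contribute $E(q)/(m|\Aut\Gamma'|)$ to \eqref{pairs}.

Finally, fix an order of the list of pairs and of the four colours of special leaves. There are $z(q)$ ways to number the faces and special leaves of $\Gamma'$ in accordance with these orders. Hence $\sum_{\Gamma'}1/|\Aut\Gamma'|=w_h(c';k)/z(q)$.
\end{proof}

Theorem \ref{bijection}, Lemma \ref{finite} and Propositions \ref{three}, \ref{weighted} and \ref{unrooted} together give our main result.

\begin{thm}\label{main}
Let $\Sigma$ be an orbifold which is not one of the three exceptional surfaces. Then
\[
|\M(\Sigma)|=\sum_q\frac{E(q)}{m\,z(q)}\;2^{7h-7+3r+2k}\prod_{j=1}^r\binom{2c_j'}{c_j'}\cdot
P_{h,r+k}\bigl(c_1'+\tfrac12,\dots,c_r'+\tfrac12,0,\dots,0\bigr),
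\]
where $q$ runs over the quotient data of $\Sigma$. For the once-punctured square, the twice-punctured digon and the sphere with four punctures, the sizes are $6$, $10$ and $4$.
\end{thm}

By Theorem \ref{classification} and Section 1, this determines the size of every finite mutation class, given the known sizes of the sporadic classes. For the three exceptional surfaces the sum equals $10$, $14$ and $6$, so they do have to be excluded.

\section{Explicit formulas}
In genus zero, Proposition \ref{weighted} reads
\[
w_0(c;k)=2^{3r+2k-7}\,\bigl(|c|+\tfrac r2\bigr)_{r+k-3}\prod_{i=1}^r\binom{2c_i}{c_i},
\]
where $r$ is the length of $c$. Let $N_j$ be the number of entries equal to $j$ in the list $c$ of $\Sigma$.

For $m\geq2$, a \emph{pair of poles} is an ordered pair $(x,y)$ with the following properties.
\begin{itemize}
\item Each of $x,y$ is a non-negative multiple of $m$ or the symbol $*$, and $*$ is allowed only for $m=2,3$.
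\item The numbers among $x,y$ can be deleted from $c$, and afterwards each value $j$ occurs $mN_j'$ times, for some integer $N_j'$.
\end{itemize}
Given such a pair, let $c'$ consist of the deleted numbers divided by $m$, together with $N_j'$ copies of each $j$. Let $k$ be $(u+v)/m$ plus the number of symbols $*$ in the pair.

\begin{cor}\label{planar}
If $g=0$ and $\Sigma$ is not exceptional, then
\[
|\M(\Sigma)|=\frac{w_0(c;u+v)}{u!\,v!\prod_jN_j!}
+\sum_{\substack{m\geq2\\ m|u,\ m|v}}\frac{\phi(m)}{2m}\sum_{(x,y)}\frac{w_0(c';k)}{(u/m)!\,(v/m)!\prod_jN_j'!},
\]
where $(x,y)$ runs over the pairs of poles and $\phi$ is Euler's function.
\end{cor}
\begin{proof}
The first term comes from $m=1$. An orientation-preserving homeomorphism of the sphere of order $m\geq2$ is conjugate to a rotation. So the other data which contribute are those with $h=0$ in which two of $e_1,\dots,e_s$ equal $m$ and the rest equal $1$. For these, (Q3) follows from (Q2), and $E(q)=\phi(m)$. They correspond to unordered pairs of poles, where $*$ stands for the midpoint of an edge or a trivalent vertex. If $x\neq y$, the pair occurs twice in our sum. If $x=y$, then $z(q)$ contains an extra factor $2$.
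\end{proof}

For $c=(n,0)$ and $u=v=0$, each divisor $m$ of $n$ contributes $\phi(m)\binom{2n/m}{n/m}/(2n)$. This is the theorem of \cite{bt}. We now turn to the affine series, named as in \cite{ms}. All the diagrams below have $n+1$ vertices.

\begin{cor}\label{affine}
The mutation classes of the affine series other than $\widetilde A$ have the following sizes. A binomial coefficient with a non-integral entry is zero.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|l|l}
\text{type}&\text{range}&\text{size}\\ \hline
\widetilde D_n&n\geq5&2\binom{2n-4}{n-2}+\binom{n-2}{(n-2)/2}\\
\widetilde{BD}_n,\ \widetilde{CD}_n&n\geq3&2\binom{2n-2}{n-1}\\
\widetilde{BB}_n,\ \widetilde{CC}_n&n\geq2&\frac12\binom{2n}{n}+\frac12\binom{n}{n/2}\\
\widetilde{BC}_n&n\geq2&\binom{2n}{n}
\end{array}
\]
For $\widetilde D_4$ the size is $10$.
\end{cor}
\begin{proof}
Take a path with a plain leaf attached at each inner vertex, and with a loop or a special leaf at each end. Its exchange matrix is an orientation of an affine Dynkin diagram, in which a loop gives a fork and a special leaf gives a double bond. So the four rows correspond to $g=0$ and, respectively,
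\begin{itemize}
\item $c=(n-2,0,0)$ and $u=v=0$;
\item $c=(n-1,0)$ and $u+v=1$;
\item $c=(n)$ and $\{u,v\}=\{0,2\}$;
\item $c=(n)$ and $u=v=1$.
\end{itemize}
In each case the first term in the table is the first term in Corollary \ref{planar}. Pairs of poles contribute only in the first and third cases, and only for $m=2$ and $n$ even. One pole is then the boundary and the other is $*$. The contributions are $\frac12w_0((\frac{n-2}2,0);1)$ and $\frac12w_0((\frac n2);2)$, which are the second terms in the table. The class of $\widetilde D_4$ is that of the twice-punctured digon.
\end{proof}

Over an algebraically closed field, the quivers of the cluster-tilted algebras of a given type form a mutation class \cite{bmr}, and these algebras are determined by their quivers \cite{birs}. So the first row also counts the cluster-tilted algebras of type $\widetilde D_n$.

The formula is elementary in every genus when there is only one hole.

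\begin{cor}\label{onehole}
Let $\Sigma$ be a surface of genus $g$ with $c=(b)$. Then
\[
|\M(\Sigma)|=\sum_q\frac{E(q)}{m\,k_2!\,k_3!}\cdot\frac{2^{7h-4+2k}}{24^h\,h!}\binom{2b/m}{b/m}\Bigl(\frac bm+\frac12\Bigr)_{3h-2+k},
\]
where $k=k_2+k_3$. For $g=1$ this equals
\[
\frac{2b+1}6\binom{2b}{b}+\frac{b+1}6\binom{b}{b/2}+\frac13\binom{2b/3}{b/3}+\frac13\binom{b/3}{b/6}.
\]
\end{cor}
\begin{proof}
By (Q2), every datum has $r=1$ and $(c_1',e_1)=(b/m,m)$. The string equation and \eqref{P0} give $P_{h,k+1}(a,0,\dots,0)=(a)_{3h-2+k}/(24^hh!)$. For $g=1$, the solutions $(m,h,k_2,k_3)$ of (Q3) are $(1,1,0,0)$, $(2,0,3,0)$, $(3,0,0,2)$ and $(6,0,1,1)$. They have $E(q)=1,1,2,2$, respectively.
\end{proof}

For the once-punctured surface of genus two, for example, we get $\frac{35}6+\frac12+2+\frac23=9$, in agreement with \cite{bv}. Table \ref{values} gives further values.

\begin{table}[ht]
\begin{tabular}{l|l|l}
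$\Sigma$&parameter&$|\M(\Sigma)|$\\ \hline
type $\widetilde D_n$&$n=4,\dots,9$&10, 40, 146, 504, 1868, 6864\\
sphere with $N$ punctures&$N=4,\dots,8$&4, 26, 191, 1904, 22078\\
torus with $c=(b)$&$b=1,\dots,6$&1, 6, 24, 110, 462, 2028\\
closed surface with one puncture&$g=1,2,3$&1, 9, 1726
\end{tabular}
\medskip
\caption{Sizes of some mutation classes.}\label{values}
\end{table}

Finally, we show that Theorem \ref{main} can be read backwards.

\begin{cor}\label{converse}
Let $\Sigma$ be a surface whose numbers $c_1,\dots,c_N$ are distinct and have greatest common divisor $1$. Then
\[
|\M(\Sigma)|=2^{7g-7+3N}\prod_{i=1}^N\binom{2c_i}{c_i}\cdot P_{g,N}\bigl(c_1+\tfrac12,\dots,c_N+\tfrac12\bigr).
\]
Consequently the sizes of the finite mutation classes of quivers determine all the numbers $\langle\tau_{d_1}\cdots\tau_{d_N}\rangle_g$.
\end{cor}
\begin{proof}
Such a surface is not exceptional. Since the $c_i$ are distinct, (Q2) forces $e_j=m$ for $1\leq j\leq r$. Then $m$ divides every $c_i$, so $m=1$. This proves the formula.

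Let $N\geq2$ and $2g-2+N>0$. The lists $c$ in question are Zariski dense, so the class sizes determine the polynomial $P_{g,N}$. Its part of highest degree is $\sum\langle\tau_{d_1}\cdots\tau_{d_N}\rangle_g\prod a_i^{d_i}$. The case $N=1$ then follows from the string equation.
\end{proof}

\end{document}
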